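\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}
\begin{document}

\title[Sums of Toeplitz products: short proofs]{Short proofs of the finite rank and compactness criteria for sums of Toeplitz products on the harmonic Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Huang determined when a finite sum of products of two Toeplitz
operators with bounded harmonic symbols on the harmonic Bergman space of
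the disk has finite rank, and when it is compact. We give short,
self-contained proofs of both theorems in their full generality. A fourth
difference along the diagonals of the monomial matrix isolates the mixed
derivatives of the symbols, and one kernel formula gives the unmixed
derivatives. Sufficiency of the compactness conditions follows from
Schur's test. No operator theory on the half-plane and no localization
theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

We give new proofs of the two main theorems of Cui and Huang \cite{CH} on
sums of Toeplitz products on the harmonic Bergman space. As in \cite{CH},
the symbols are bounded and harmonic, and their analytic components may be
unbounded.

For the analytic Bergman space, the finite-rank and compactness problems
for such sums were solved by Choe, Koo, and Lee \cite{CKL}, following
Zheng \cite{Zheng} and Guo, Sun, and Zheng \cite{GSZ}. General tools in
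that setting are Luecking's finite-rank theorem \cite{Luecking} and the
compactness criterion of Axler and Zheng \cite{AZ}. For the harmonic
Bergman space, Guo and Zheng \cite{GZ} treated symbols continuous on the
closed disk, and Dong and Zhou \cite{DZ} computed ranks for
quasihomogeneous symbols. Cui, Huang, Lu, and Zu \cite{CHLZ} settled the
case of commutators with bounded harmonic symbols, and \cite{CH} extends
their method to arbitrary sums.

The proofs in \cite{CH} are the only earlier ones we know. They import
weighted kernel identities from \cite{CHLZ} and reach unbounded components
by radial dilation. For compactness they also classify the vanishing sums
of Toeplitz products on a half-plane, use convergence of the harmonic
projections under affine rescaling, and apply a localization theorem of
Liu and Lin. We replace these steps by three computations on the disk.
Lemma~\ref{lem:difference} takes a fourth difference of a matrix given by
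Parseval's identity. Its consequence, Proposition~\ref{prop:rigid}, serves
for both theorems. Lemma~\ref{lem:cross} computes an off-diagonal block
with no cancellation hypothesis on the symbols, so that Cauchy's estimates
give the higher-order conditions directly. Proposition~\ref{prop:schur}
writes the operator as an integral of the centered symbol tensor and
obtains compactness from Schur's test.

Several ideas are borrowed. The fourth power and the reduction to
Luecking's theorem come from \cite[Lemmas~2.3 and~2.4]{CHLZ}; our fourth
difference is the coefficient form of multiplication by $(1-z\bar w)^4$
there. The kernel in Lemma~\ref{lem:cross}, the criterion in
Lemma~\ref{lem:division}, and the use of a Wronskian are due to \cite{CH}.
Conjugating by M\"obius maps and estimating Hankel operators by Schur's
test are standard techniques; see \cite{Axler,AZ,Zheng}. No result of
\cite{CH} or \cite{CHLZ} is assumed, and we include the proof of the case
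of Luecking's theorem that we need.

Let $dA$ be normalized area measure on the unit disk $\D$, and let
$L^2=L^2(\D,dA)$. The analytic and harmonic Bergman spaces are $A^2$ and
$b^2=A^2\oplus\overline{zA^2}$. Denote by $P$, $\bar P$, $Q$, $E_0$ the
orthogonal projections of $L^2$ onto $A^2$, $\overline{A^2}$, $b^2$, and
the constants. Thus $Q=P+\bar P-E_0$. Put $Q^\perp=I-Q$,
$K_w(z)=(1-z\bar w)^{-2}$, and $(Uu)(z)=u(\bar z)$. For
$\alpha\in L^\infty$, let $M_\alpha$ be multiplication by $\alpha$ and
$T_\alpha=QM_\alpha|_{b^2}$. Throughout, $\varphi_j,\psi_j$
$(1\le j\le N)$ are bounded harmonic functions on $\D$, and
\begin{equation}\label{eq:D}
 D=\sum_{j=1}^NT_{\varphi_j}T_{\psi_j},\qquad
 \Phi(z,w)=\sum_{j=1}^N\varphi_j(z)\psi_j(w),\qquad
 \theta(z)=\Phi(z,z).
\end{equation}

\subsection{Finite-rank characterization}

The orthogonal decomposition of $b^2$ gives
\begin{equation}\label{eq:components}
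 \varphi_j=\varphi_j(0)+f_j+Ug_j,\qquad
 \psi_j=\psi_j(0)+p_j+Uq_j,
\end{equation}
with $f_j,g_j,p_j,q_j\in zA^2$. For holomorphic $f,p$, set
\begin{equation}\label{eq:R}
 \mathscr R_{f,p}(z,w)=\int_w^z\bigl(f(t)-f(z)\bigr)\bigl(p(t)-p(w)\bigr)\,dt,
\end{equation}
and let $\R_+=\sum_j\mathscr R_{f_j,p_j}$ and
$\R_-=\sum_j\mathscr R_{g_j,q_j}$. Multiplying out the integrand shows
that each of these is a finite sum $\R=\sum_l\alpha_l(z)\gamma_l(w)$ with
holomorphic factors.

Given such a sum, work in the field of meromorphic functions on $\D$. Take
a basis $(\xi_i)$ of the $\C(z)$-span of the $\alpha_l$ and a basis
$(\eta_j)$ of the $\C(w)$-span of the $\gamma_l$. Then
\begin{equation}\label{eq:expansion}
 \R(z,w)=\frac1{A(z)B(w)}\sum_{i,j}P_{ij}(z,w)\xi_i(z)\eta_j(w)
\end{equation}
with polynomials $A\ne0$, $B\ne0$, and $P_{ij}$. The divisibility
condition of \cite{CH} is
\begin{equation}\tag{RD3}\label{eq:rd3}
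 (z-w)^3\text{ divides every }P_{ij}\text{ in }\C[z,w].
\end{equation}
When it holds, write $P_{ij}=(z-w)^3\sum_{s,t}c_{is,jt}z^sw^t$ and let
$M_\R$ be the finite matrix $(c_{is,jt})$, with rows indexed by $(i,s)$ and
columns by $(j,t)$. If $\R=0$, its rank is zero. The theorem below holds
for every choice of factors, bases, and denominators.

\begin{theorem}[{\cite[Theorem~1.1]{CH}}]\label{thm:finite}
The operator $D$ has finite rank if and only if
\begin{enumerate}
\item[(i)] $\theta=0$ on $\D$;
\item[(ii)] $\sum_jf_j(z)q_j(w)=0$ for all $z,w\in\D$; and
\item[(iii)] $\R_+$ and $\R_-$ satisfy \eqref{eq:rd3}.
\end{enumerate}
When these conditions hold, $D$ annihilates the constants and maps each of
$zA^2$ and $\overline{zA^2}$ into the other. With $\overline{zA^2}$
identified with $zA^2$ by $U$,
\[
 D\simeq0_\C\oplus\begin{pmatrix}0&C_+\\C_-&0\end{pmatrix},\qquad
 \rank C_\pm=\rank M_{\R_\pm},
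\]
so that $\rank D=\rank M_{\R_+}+\rank M_{\R_-}$. Every nonnegative integer
is the rank of such a sum with $N=2$.
\end{theorem}

\subsection{Compactness characterizations}

For $a\in\D$, the tensor centered at $a$ is
\[
 \Phi_a(z,w)=\sum_j\bigl(\varphi_j(z)-\varphi_j(a)\bigr)
 \bigl(\psi_j(w)-\psi_j(a)\bigr).
\]
Let $\beta(z,a)=\operatorname{arctanh}|(z-a)/(1-\bar az)|$, and put
\[
 \omega_R(a)=\sup\{|\Phi_a(z,w)|:\beta(z,a)<R,\ \beta(w,a)<R\}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{CH}}]\label{thm:compact}
The following are equivalent, all limits being taken as $|a|\to1$.
\begin{enumerate}
\item[(i)] $D$ is compact.
\item[(ii)] $\theta(a)\to0$, and $\omega_R(a)\to0$ for some $R>0$.
\item[(iii)] $\theta(a)\to0$, and $\omega_R(a)\to0$ for every $R>0$.
\item[(iv)] $\theta(a)\to0$ and, for $1\le i\le N$,
\begin{align}
 (1-|a|^2)^2\sum_j\partial\varphi_j(a)\,\dbar\psi_j(a)&\longrightarrow0,
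 \label{eq:mixed}\\
 (1-|a|^2)^{i+1}\sum_j\partial^i\varphi_j(a)\,\partial\psi_j(a)&\longrightarrow0,
 \label{eq:hol}\\
 (1-|a|^2)^{i+1}\sum_j\dbar^i\varphi_j(a)\,\dbar\psi_j(a)&\longrightarrow0.
 \label{eq:anti}
\end{align}
\end{enumerate}
\end{theorem}

In \cite{CH}, condition (iv) is written with analytic components. It is
the same condition, since $\partial^i(F+\overline G)=F^{(i)}$ and
$\dbar^i(F+\overline G)=\overline{G^{(i)}}$ for holomorphic $F,G$.

\section{Finite rank}\label{sec:finite}

This section contains the proof of Theorem~\ref{thm:finite}. We begin with
some elementary remarks.

Write $\sum_j\alpha_j\otimes\gamma_j$ for the function
$\sum_j\alpha_j(z)\gamma_j(w)$. If it vanishes, then
$\sum_j\mathcal B(\alpha_j,\gamma_j)=0$ for every bilinear map
$\mathcal B$, as one sees by expanding the $\alpha_j$ in a basis of their
span. A holomorphic function on $\D^2$ that vanishes at all points
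$(z,\bar z)$ has zero Taylor coefficients. Since the components in
\eqref{eq:components} vanish at $0$, it follows that
\begin{equation}\label{eq:polarize}
\begin{aligned}
 \sum_j\partial\varphi_j\,\dbar\psi_j=0&\iff\sum_jf_j\otimes q_j=0,\\
 \sum_j\dbar\varphi_j\,\partial\psi_j=0&\iff\sum_jg_j\otimes p_j=0.
\end{aligned}
\end{equation}
The two sums on the left add up to $\partial\dbar\theta$. Therefore
\begin{equation}\label{eq:second}
 \theta=0\ \text{ and }\ \sum_jf_j\otimes q_j=0
 \quad\Longrightarrow\quad\sum_jg_j\otimes p_j=0.
\end{equation}

The projection $Q$ commutes with conjugation and with $U$. Hence the
operator $\bar Du=\overline{D\bar u}$ is the sum \eqref{eq:D} formed with
$\bar\varphi_j,\bar\psi_j$, and $UDU$ is the sum formed with
$U\varphi_j,U\psi_j$. Passing to $UDU$ interchanges $f_j$ with $g_j$ and
$p_j$ with $q_j$. Finally, put $S=T_\theta-D$. Then
\begin{equation}\label{eq:S}
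 \langle Su,v\rangle
 =\sum_j\langle Q^\perp(\psi_ju),Q^\perp(\bar\varphi_jv)\rangle
 \qquad(u,v\in b^2).
\end{equation}

The first lemma and its proof are due to Luecking \cite{Luecking}.

\begin{lemma}\label{lem:luecking}
Let $\rho$ be bounded and continuous on $\D$. If the matrix
$\bigl(\int\rho\,z^m\bar z^n\,dA\bigr)_{m,n\ge0}$ has finite rank, then
$\rho=0$.
\end{lemma}

\begin{proof}
Let $r$ exceed the rank. For any exponents $m_1,\dots,m_r$ and
$n_1,\dots,n_r$, the integral
\[
 \int_{\D^r}\det(z_l^{m_i})\,\overline{\det(z_l^{n_i})}\,
 \prod_{l=1}^r\rho(z_l)\,dA(z_l)
\]
is $r!$ times a minor of order $r$, and so is zero. The determinants
$\det(z_l^{m_i})$ span the antisymmetric polynomials. These include $VF$,
where $V$ is the Vandermonde determinant and $F$ is any symmetric
polynomial. Thus the symmetric function $|V|^2\prod_l\rho(z_l)$ annihilates
$F\overline G$ for all symmetric polynomials $F,G$. By the
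Stone--Weierstrass theorem, these products span a dense subspace of the
symmetric continuous functions on $\overline\D{}^r$. Hence
$|V|^2\prod_l\rho(z_l)=0$, and $\rho=0$ by continuity.
\end{proof}

For a bounded operator $X$ on $L^2$, define two matrices indexed by
$m,n\ge1$:
\[
 [X]_{m,n}=mn\langle Xz^{m-1},z^{n-1}\rangle,\qquad
 (\Lambda X)_{m,n}=\sum_{k=0}^4(-1)^k\binom4k[X]_{m+k,n+k}.
\]
We write $\doteq$ for equality modulo matrices of finite rank. Note that
$\Lambda(PXP)=\Lambda X$, and that $\Lambda X\doteq0$ if $X$ has finite
rank. The alternating sum annihilates polynomials in $k$ of degree at most
three.

\begin{lemma}\label{lem:difference}
Let $\alpha,\gamma\in L^\infty$, and let $\varphi,\psi$ be bounded and
harmonic. Then
\[
 \Lambda(M_\alpha\bar PM_\gamma)\doteq0,\qquad
 \Lambda(M_\varphi PM_\psi)\doteq
 \Bigl(\int(1-|z|^2)^4\,\dbar\varphi\,\partial\psi\,z^m\bar z^n\,dA\Bigr)_{m,n\ge1}.
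\]
\end{lemma}

\begin{proof}
Put $a_s=\int\alpha\bar z^{s-2}\,dA$ and $c_s=\int\gamma z^{s-2}\,dA$.
Parseval's identity for the orthonormal basis $\sqrt l\,\bar z^{l-1}$
$(l\ge1)$ of $\overline{A^2}$ gives, after a shift of the index,
\[
 [M_\alpha\bar PM_\gamma]_{m+k,n+k}
 =\sum_{l>k}(m+k)(n+k)(l-k)\,c_{m+l}\,a_{n+l}.
\]
For fixed $k$ and $l$, the summand is a matrix of rank at most one. Modulo
finite rank we may therefore sum over all $l\ge1$. Each term is a
polynomial in $k$ of degree at most three, which proves the first
assertion.

Write $\psi(re^{it})=\sum_{s\in\mathbb Z}\hat\psi(s)r^{|s|}e^{ist}$, and
likewise for $\varphi$. Integration in polar coordinates gives
$\langle\psi z^{m-1},z^{l-1}\rangle=\hat\psi(l-m)/\max(l,m)$. By Parseval's
identity in $A^2$,
\[
 [M_\varphi PM_\psi]_{m,n}=\sum_{l\ge1}W(l,m,n)\,\hat\psi(l-m)\,\hat\varphi(n-l),
\]
where
\[
 W(l,m,n)=\frac{lmn}{\max(l,m)\max(l,n)}=
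 \begin{cases}
 \min(l,m,n),&l\le\max(m,n),\\[2pt]
 m+n-l+\dfrac{(l-m)(l-n)}l,&l>\max(m,n).
 \end{cases}
\]
Now replace $(l,m,n)$ by $(l+k,m+k,n+k)$. This leaves $l-m$ and $l-n$
unchanged. The terms with $1-k\le l\le0$ are
$(l+k)\hat\psi(l-m)\hat\varphi(n-l)$. Each has rank at most one, and we
discard them. For $l\ge1$, the weight $W(l+k,m+k,n+k)$ is affine in $k$,
apart from the term $(l-m)(l-n)/(l+k)$ in the second case. Since
\[
 \sum_{k=0}^4\binom4k\frac{(-1)^k}{l+k}=\int|z|^{2l-2}(1-|z|^2)^4\,dA,
\]
we are left with the matrix
\[
 \sum_{l>\max(m,n)}(l-m)\hat\psi(l-m)\,(l-n)\hat\varphi(n-l)
 \int|z|^{2l-2}(1-|z|^2)^4\,dA.
\]
This is the Parseval expansion of
$\int(z^m\partial\psi)(\bar z^n\dbar\varphi)(1-|z|^2)^4\,dA$. The expansion
is valid because $\partial\psi$ and $\dbar\varphi$ are $O((1-|z|)^{-1})$.
\end{proof}

In this section we need the next proposition only for $E=Q$, which
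satisfies its hypotheses with $\sigma=1$. Section~\ref{sec:compact} uses
the general case.

\begin{proposition}\label{prop:rigid}
Let $E$ be a bounded operator on $L^2$ with $EP=PE=P$, such that
$E-P-M_\sigma\bar PM_{\bar\sigma}$ has finite rank for some
$\sigma\in L^\infty$. Put
\[
 X=\sum_jPM_{\varphi_j}EM_{\psi_j}P,\qquad
 Y=\sum_jPM_{\bar\varphi_j}EM_{\bar\psi_j}P.
\]
\begin{enumerate}
\item[(a)] If $\sum_jf_j\otimes q_j=0$, then $X=PM_\theta P$.
\item[(b)] If $X$ and $Y$ have finite rank, then
$\sum_jf_j\otimes q_j=0$ and $\theta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $u,v$ be analytic polynomials. The operator $I-E$ annihilates
$A^2$, and its range is orthogonal to $A^2$. Both $(\psi_j-Uq_j)u$ and
$(\bar\varphi_j-\bar f_j)v$ belong to $A^2$. Hence
\[
 \langle(M_\theta-X)u,v\rangle
 =\sum_j\langle(I-E)(\psi_ju),\bar\varphi_jv\rangle
 =\sum_j\langle(I-E)(u\,Uq_j),\bar f_jv\rangle.
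\]
The last summand is bilinear in $(f_j,q_j)$, so the sum is zero.

(b) By Lemma~\ref{lem:difference}, $\Lambda X$ agrees modulo finite rank
with the moment matrix of the bounded continuous function
$|z|^2(1-|z|^2)^4\sum_j\dbar\varphi_j\,\partial\psi_j$. Since $X$ has
finite rank, Lemma~\ref{lem:luecking} gives
$\sum_j\dbar\varphi_j\,\partial\psi_j=0$. The same argument for $Y$ gives,
after conjugation, $\sum_j\partial\varphi_j\,\dbar\psi_j=0$. By
\eqref{eq:polarize}, $\sum_jf_j\otimes q_j=0$. Now $PM_\theta P=X$ has
finite rank by (a), and Lemma~\ref{lem:luecking} gives $\theta=0$.
\end{proof}

We turn to the off-diagonal block. The next lemma makes no assumption on
$D$.

\begin{lemma}\label{lem:cross}
For distinct $z,w\in\D$,
\begin{equation}\label{eq:cross}
 \langle S\overline{K_w},K_z\rangle=-\frac{2zw}{(z-w)^3}\,\R_+(z,w).
\end{equation}
Moreover,
\begin{equation}\label{eq:Rzw}
 \partial_z\partial_w\R_+(z,w)=(z-w)\sum_jf_j'(z)p_j'(w).
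\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:R} gives
$\partial_z\mathscr R_{f,p}=-f'(z)\int_w^z(p(t)-p(w))\,dt$, and
\eqref{eq:Rzw} follows.

The functions $(\psi_j-p_j)\overline{K_w}$ and
$(\bar\varphi_j-\bar f_j)K_z$ belong to $b^2$. By \eqref{eq:S}, it is
therefore enough to prove
\begin{equation}\label{eq:single}
 \int Q^\perp(p\overline{K_w})\,f\overline{K_z}\,dA
 =-\frac{2zw}{(z-w)^3}\,\mathscr R_{f,p}(z,w)\qquad(f,p\in A^2).
\end{equation}
Both sides are continuous and bilinear in $(f,p)$, so we may take
$f(\zeta)=\zeta^\mu$ and $p(\zeta)=\zeta^\nu$. Both sides are then
homogeneous polynomials in $(z,w)$ of degree $\mu+\nu$. On the left this
follows from rotation invariance, and on the right from the substitution
$t=w+s(z-w)$ in \eqref{eq:R}. Both sides are also unchanged when $(f,z)$
and $(p,w)$ are interchanged. If $m+n=\mu+\nu$, then $m\le\nu$ or
$n\le\mu$. It thus suffices to compare the coefficients of $z^nw^m$ for
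$m\le\nu$.

For such $m$ we have
$Q(\zeta^\nu\bar\zeta^m)=\frac{\nu-m+1}{\nu+1}\zeta^{\nu-m}$. The
coefficient on the left of \eqref{eq:single} is therefore
\begin{multline}\label{eq:coefficient}
 (m+1)(n+1)\Bigl(\frac1{\mu+\nu+1}-\frac{\nu-m+1}{(\nu+1)(n+1)}\Bigr)\\
 =m(m+1)\Bigl(\frac1{\nu+1}-\frac1{\mu+\nu+1}\Bigr).
\end{multline}
On the right, for fixed $z\ne0$ and small $w$,
\begin{gather*}
 -\mathscr R_{f,p}(z,w)
 =\Bigl(\frac1{\nu+1}-\frac1{\mu+\nu+1}\Bigr)z^{\mu+\nu+1}+O(w^\nu),\\
 \frac{2zw}{(z-w)^3}=\sum_{m\ge1}m(m+1)\frac{w^m}{z^{m+1}}.
\end{gather*}
The error term contributes only powers $w^m$ with $m>\nu$, so the
coefficients agree.
\end{proof}

\begin{lemma}\label{lem:division}
Let $\R$ be as in \eqref{eq:expansion}, and let
$C:\overline{A^2}\to A^2$ be a bounded operator with
$(C\overline{K_w})(z)=2zw\,\R(z,w)/(z-w)^3$ for $z\ne w$. Then $C$ has
finite rank if and only if \eqref{eq:rd3} holds, and then
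$\rank C=\rank M_\R$.
\end{lemma}

\begin{proof}
The functions $z^s\xi_i(z)$ are linearly independent over $\C$. So are the
functions $w^t\eta_j(w)$, and hence so are their products. Consequently a
sum $\sum N_{ij}(z,w)\xi_i(z)\eta_j(w)$ with polynomial coefficients
determines its coefficients.

Suppose $C$ has finite rank. Then $(C\overline{K_w})(z)$ is a finite sum of
separated products, so $\R=(z-w)^3\sum_l\delta_l(z)\epsilon_l(w)$ with
meromorphic $\delta_l,\epsilon_l$. Enlarge the lists $(\xi_i)$ and
$(\eta_j)$, keeping them independent over the rational functions, until
they span the $\delta_l$ and the $\epsilon_l$, respectively. Then
\[
 \R=\frac{(z-w)^3}{A_1(z)B_1(w)}\sum_{i,j}N_{ij}(z,w)\xi_i(z)\eta_j(w)
\]
with polynomials $A_1\ne0$, $B_1\ne0$, and $N_{ij}$. Comparison with
\eqref{eq:expansion} gives $A_1B_1P_{ij}=(z-w)^3ABN_{ij}$. The prime $z-w$
does not divide $A_1(z)B_1(w)$, so \eqref{eq:rd3} holds.

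Conversely, if \eqref{eq:rd3} holds, then
\[
 (C\overline{K_w})(z)=\sum_{i,s,j,t}c_{is,jt}\,x_{is}(z)\,y_{jt}(w),\qquad
 x_{is}=\frac{2z^{s+1}\xi_i}A,\quad y_{jt}=\frac{w^{t+1}\eta_j}B.
\]
Let $w$ range over a nonempty open set free of poles of the $y_{jt}$. These
finitely many functions are linearly independent there, so the vectors
$(y_{jt}(w))_{j,t}$ span their coordinate space. As the $x_{is}$ are also
independent, the functions $C\overline{K_w}$ span a space of dimension
$\rank M_\R$. These $\overline{K_w}$ have dense span in $\overline{A^2}$,
and therefore $\rank C=\rank M_\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $D$ has finite rank, so does $\bar D$, and
Proposition~\ref{prop:rigid}(b) with $E=Q$ gives (i) and (ii). It remains
to analyze $D$ under these two conditions.

By \eqref{eq:second}, $UDU$ also satisfies (i) and (ii).
Proposition~\ref{prop:rigid}(a), applied to $D$ and to $UDU$, gives
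$PDP=0$ and $\bar PD\bar P=0$. Thus $D(A^2)\subset\overline{zA^2}$ and
$D(\overline{A^2})\subset zA^2$, and in particular $D1=0$. This is the
stated block form, with $C_+=DU|_{zA^2}$ and $C_-=UD|_{zA^2}$. The ranks of
$C_+$ and $C_-$ are those of the restrictions of $D$ and $UDU$ to
$\overline{A^2}$. Since $\theta=0$, Lemma~\ref{lem:cross} gives
\begin{equation}\label{eq:kernels}
 (D\overline{K_w})(z)=\frac{2zw\,\R_+(z,w)}{(z-w)^3},\qquad
 (UDU\overline{K_w})(z)=\frac{2zw\,\R_-(z,w)}{(z-w)^3}.
\end{equation}
By Lemma~\ref{lem:division}, $D$ has finite rank exactly when (iii) holds,
and then $\rank C_\pm=\rank M_{\R_\pm}$. The last assertion of the theorem
is verified in Example~\ref{ex:ranks}.
\end{proof}

\section{Compactness}\label{sec:compact}

We now prove Theorem~\ref{thm:compact}. The M\"obius map
$\tau_a(z)=(a+z)/(1+\bar az)$ carries the disk $|z|<\tanh R$ onto the
hyperbolic disk $\beta(z,a)<R$, and
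\begin{equation}\label{eq:mobius}
 \tau_a'(z)=\frac{1-|a|^2}{(1+\bar az)^2},\qquad
 1-|\tau_a(z)|^2=(1-|z|^2)|\tau_a'(z)|.
\end{equation}
A weakly null sequence in $b^2$ tends to zero locally uniformly. Hence
$T_\theta$ is compact whenever $\theta(a)\to0$ as $|a|\to1$.

\subsection{A Schur estimate}

We use Schur's test in the following form \cite[Chapter~3]{Zhu}. If an
integral operator $J$ has a nonnegative symmetric kernel and
$Jh\le\lambda h$ for some positive function $h$, then $\|J\|\le\lambda$ on
$L^2$.

\begin{proposition}\label{prop:schur}
If $\omega_R(a)\to0$ as $|a|\to1$ for every $R>0$, then $S$ is compact.
\end{proposition}

\begin{proof}
The kernel of $Q$ is $\kappa(a,w)=2\operatorname{Re}K_w(a)-1$. It is real
and symmetric, and $|\kappa(a,w)|\le6|1-\bar aw|^{-2}$. For $R\ge0$, let
$J_R$ be the integral operator with kernel
$|\kappa(a,w)|\mathbf 1_{\{\beta(w,a)\ge R\}}$. Put
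$h(w)=(1-|w|^2)^{-3/4}$. The substitution $w=\tau_a(t)$ gives
\[
 J_Rh(a)\le6h(a)\int_{|t|\ge\tanh R}\frac{h(t)}{|1+\bar at|^{1/2}}\,dA(t)
 \le c\,(1-\tanh^2R)^{1/4}h(a)
\]
with an absolute constant $c$, because the means of $|1+\bar at|^{-1/2}$
over the circles $|t|=r$ are uniformly bounded. By Schur's test, $J_0$ is
bounded and $\|J_R\|\to0$ as $R\to\infty$.

For $u\in b^2$, the reproducing property gives
\[
 Q^\perp(\psi_ju)(a)=\int\bigl(\psi_j(a)-\psi_j(w)\bigr)\kappa(a,w)u(w)\,dA(w).
\]
Insert this and the analogous formula for $Q^\perp(\bar\varphi_jv)$ into
\eqref{eq:S}. The result is
\[
 \langle Su,v\rangle=\iiint\Phi_a(z,w)\,\kappa(a,z)\kappa(a,w)\,
 u(w)\overline{v(z)}\,dA(z)\,dA(w)\,dA(a).
\]
With $L=4\sum_j\|\varphi_j\|_\infty\|\psi_j\|_\infty$, we have
\[
 |\Phi_a(z,w)|\le\omega_R(a)+L\mathbf 1_{\{\beta(z,a)\ge R\}}
 +L\mathbf 1_{\{\beta(w,a)\ge R\}}.
\]
Consequently,
\[
 \|Su\|\le\|J_0\|\bigl(\|\omega_RJ_0|u|\,\|+2L\|J_R\|\,\|u\|\bigr).
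\]
The operator $M_{\omega_R}J_0$ is compact on $L^2$, since it is the norm
limit, as $r\to1$, of the Hilbert--Schmidt operators obtained by
restricting its kernel to $|a|\le r$. Let $u_n\to0$ weakly in $b^2$, with
$\|u_n\|\le1$. Then $u_n\to0$ locally uniformly, so $|u_n|\to0$ weakly in
$L^2$. Hence $\limsup_n\|Su_n\|\le2L\|J_0\|\,\|J_R\|$. Letting $R\to\infty$
finishes the proof.
\end{proof}

\subsection{Boundary limits}

Call a sequence $a_n\to\zeta\in\partial\D$ \emph{regular} if, with
$\tau_n=\tau_{a_n}$, the limits
\[
 \tilde\varphi_j=\lim_n\varphi_j\circ\tau_n,\qquad
 \tilde\psi_j=\lim_n\psi_j\circ\tau_n
\]
exist locally uniformly. The limits are then bounded and harmonic, and all
derivatives converge. By normal families, every sequence tending to the
boundary has a regular subsequence. A limit as $|a|\to1$ may therefore be
checked along regular sequences.

\begin{proposition}\label{prop:limits}
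If $D$ is compact, then $\theta(a)\to0$ as $|a|\to1$, and \eqref{eq:mixed}
holds.
\end{proposition}

\begin{proof}
Let $(a_n)$ be regular. The operator $V_nu=(u\circ\tau_n)\tau_n'$ is
unitary on $L^2$, commutes with $P$, and satisfies
$V_nM_\alpha V_n^*=M_{\alpha\circ\tau_n}$. It maps $\overline{A^2}$ onto
$\sigma_n\overline{A^2}$, where
\[
 \sigma_n(z)=\frac{\tau_n'(z)}{\overline{\tau_n'(z)}}
 =\frac{(1+a_n\bar z)^2}{(1+\bar a_nz)^2}.
\]
These unimodular functions converge pointwise to a function $\sigma$.
Since $\tau_n\to\zeta$ locally uniformly, $\langle V_nu,v\rangle=0$ for
compactly supported $u,v$ and large $n$. Thus $V_n^*\to0$ weakly, and
$V_nCV_n^*\to0$ strongly for every compact operator $C$. In particular,
\[
 V_nQV_n^*=P+M_{\sigma_n}\bar PM_{\bar\sigma_n}-V_nE_0V_n^*
 \longrightarrow E:=P+M_\sigma\bar PM_{\bar\sigma}
\]
strongly. The relations $QP=PQ=P$ give $EP=PE=P$.

Bounded pointwise convergence of functions implies strong convergence of
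their multiplication operators. Hence
\[
 V_nPDPV_n^*=\sum_jPM_{\varphi_j\circ\tau_n}(V_nQV_n^*)M_{\psi_j\circ\tau_n}P
 \longrightarrow\sum_jPM_{\tilde\varphi_j}EM_{\tilde\psi_j}P
\]
strongly, and the limit is zero because $D$ is compact. The same holds for
$\bar D$, with the conjugate symbols. Proposition~\ref{prop:rigid}(b) and
\eqref{eq:polarize}, applied to $\tilde\varphi_j,\tilde\psi_j$, give
$\sum_j\tilde\varphi_j\tilde\psi_j=0$ and
$\sum_j\partial\tilde\varphi_j\,\dbar\tilde\psi_j=0$. Evaluating at $0$,
where $\tau_n=a_n$ and $\tau_n'=1-|a_n|^2$, gives both limits along
$(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We show (i)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(i) and
(ii)$\Rightarrow$(iv). The implication (iii)$\Rightarrow$(ii) is trivial.

\smallskip
(i)$\Rightarrow$(iv). Proposition~\ref{prop:limits} gives $\theta(a)\to0$
and \eqref{eq:mixed}. Hence $S=T_\theta-D$ is compact. The unit vectors
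$(1-|w|^2)\overline{K_w}$ tend weakly to zero as $|w|\to1$. Therefore
$\langle S\overline{K_w},K_z\rangle=o((1-|a|)^{-2})$ uniformly on the
bidisk $|z-a|,|w-a|\le(1-|a|)/2$. By \eqref{eq:cross},
$\R_+=o(1-|a|)$ uniformly on this bidisk. Now \eqref{eq:Rzw} and Cauchy's
estimates give, for every $i\ge1$,
\[
 i\sum_jf_j^{(i)}(a)p_j'(a)=(\partial_z^{i+1}\partial_w\R_+)(a,a)
 =o\bigl((1-|a|)^{-i-1}\bigr).
\]
This is \eqref{eq:hol}. Applying it to $\bar D$ gives \eqref{eq:anti}.

\smallskip
(iv)$\Rightarrow$(iii). Let $(a_n)$ be regular. Fix $z\in\D$ and put
$b_n=\tau_n(z)$, so that $|b_n|\to1$. By \eqref{eq:mobius},
$\tau_n^{(l)}(z)=O(1-|b_n|^2)$ for each $l\ge1$. The chain rule therefore
gives
\[
 \sum_j\partial^i(\varphi_j\circ\tau_n)(z)\,\partial(\psi_j\circ\tau_n)(z)
 =\sum_{k=1}^ic_{k,n}\sum_j\partial^k\varphi_j(b_n)\,\partial\psi_j(b_n),
\]
with $c_{k,n}=O((1-|b_n|^2)^{k+1})$. For $i\le N$ this tends to zero by
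\eqref{eq:hol}. The other conditions in (iv) pass to the limit in the same
way. Thus, for $1\le i\le N$, the four functions
\[
 \sum_j\tilde\varphi_j\tilde\psi_j,\qquad
 \sum_j\partial\tilde\varphi_j\,\dbar\tilde\psi_j,\qquad
 \sum_j\partial^i\tilde\varphi_j\,\partial\tilde\psi_j,\qquad
 \sum_j\dbar^i\tilde\varphi_j\,\dbar\tilde\psi_j
\]
vanish on $\D$. Let $\tilde f_j,\tilde g_j,\tilde p_j,\tilde q_j$ be the
components \eqref{eq:components} of the limit symbols. By
\eqref{eq:polarize} and \eqref{eq:second},
$\sum_j\tilde f_j\otimes\tilde q_j=\sum_j\tilde g_j\otimes\tilde p_j=0$.

Write
$\sum_j\tilde f_j'\otimes\tilde p_j'=\sum_{l=1}^r\alpha_l\otimes\gamma_l$
with $r\le N$, holomorphic factors, and linearly independent $\alpha_l$.
Differentiating in the first variable and restricting to the diagonal
gives $\sum_l\alpha_l^{(i)}\gamma_l=0$ for $0\le i<r$. The Wronskian of
linearly independent holomorphic functions on $\D$ is not identically zero
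\cite{BD}, so every $\gamma_l$ vanishes. Hence
$\sum_j\tilde f_j\otimes\tilde p_j=0$, and likewise
$\sum_j\tilde g_j\otimes\tilde q_j=0$. The four tensor identities together
give
\[
 \sum_j\bigl(\tilde\varphi_j(z)-\tilde\varphi_j(0)\bigr)
 \bigl(\tilde\psi_j(w)-\tilde\psi_j(0)\bigr)=0.
\]
The left side is the locally uniform limit of
$\Phi_{a_n}(\tau_n(z),\tau_n(w))$. Thus $\omega_R(a_n)\to0$ for every $R$.

\smallskip
(iii)$\Rightarrow$(i). The operator $T_\theta$ is compact, and $S$ is
compact by Proposition~\ref{prop:schur}. Hence so is $D=T_\theta-S$.

\smallskip
(ii)$\Rightarrow$(iv). The hyperbolic disk $\beta(z,a)<R$ contains the
Euclidean disk $|z-a|<(1-|a|)\tanh R$, and $\Phi_a$ is harmonic in each
variable. Apply the interior derivative estimates for harmonic functions
in $w$ and then in $z$. They show that each derivative of $\Phi_a$ of
order $i$ in $z$ and order one in $w$ is $O(\omega_R(a)(1-|a|)^{-i-1})$ at
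$(a,a)$. The sums in \eqref{eq:mixed}--\eqref{eq:anti} are such
derivatives.
\end{proof}

\section{Consequences and examples}

The same formulas recover the description of the vanishing sums in
\cite[Corollary~4.1]{CH}.

\begin{corollary}
We have $D=0$ if and only if $\Phi(z,w)=\phi(z)-\phi(w)$ for some bounded
harmonic function $\phi$.
\end{corollary}

\begin{proof}
If $\Phi$ has this form, bilinearity gives $D=T_\phi T_1-T_1T_\phi=0$.
Conversely, let $D=0$. Theorem~\ref{thm:finite} and \eqref{eq:second} give
$\theta=0$ and $\sum_jf_j\otimes q_j=\sum_jg_j\otimes p_j=0$. By
\eqref{eq:kernels}, $\R_\pm=0$, so \eqref{eq:Rzw} for $D$ and $UDU$ gives
$\sum_jf_j\otimes p_j=\sum_jg_j\otimes q_j=0$. Hence $\Phi_0=0$, that is,
$\Phi(z,w)=\Phi(z,0)+\Phi(0,w)-\Phi(0,0)$. Since $\theta=0$, we may take
$\phi=\Phi(\cdot,0)$.
\end{proof}

The following operators, taken from Dong and Zhou \cite{DZ}, give the last
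assertion of Theorem~\ref{thm:finite}.

\begin{example}\label{ex:ranks}
For $r\ge0$, let $D_r=T_zT_{z^r}-T_{z^{r+1}}T_1$. Here $\theta=0$ and all
$g_j,q_j$ vanish, so $D_r$ has the block form of Theorem~\ref{thm:finite}
with $C_-=0$. Also $\R_+=\mathscr R_{z,z^r}$. By \eqref{eq:kernels} and
\eqref{eq:coefficient} with $\mu=1$ and $\nu=r$,
\[
 (D_r\overline{K_w})(z)=-\frac1{(r+1)(r+2)}\sum_{m=1}^rm(m+1)z^{r+1-m}w^m.
\]
There is no term $w^{r+1}$ because the kernel vanishes at $z=0$. The range
of $D_r$ is thus spanned by $z,\dots,z^r$, and $\rank D_r=r$.
\end{example}

\end{document}
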